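\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\WP}{\textsf{W[P]}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.92\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}\end{center}}

\title{How hard is it to fit a spatial model to a preference profile?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a spatial model, voters and alternatives are points and every voter ranks the alternatives by distance. We prove that already the one-dimensional model is universal for linear programming: the solution set of any homogeneous system of strict linear inequalities with integer coefficients is a projection of the set of embeddings of a single-peaked and single-crossing profile with linearly many voters and alternatives. Hence recognizing one-dimensional Euclidean profiles is \PT-complete. We then settle the complexity of the distance to this domain, which Bredereck, Chen, and Woeginger left open. For voter deletion, alternative deletion, and swaps, the problem is \NP-complete and \WP-complete, and it admits no fixed-parameter approximation of any ratio unless $\FPT=\textsf{W[1]}$. Finally, we show that in every fixed dimension $d\ge2$, recognition is \NP-hard for every polyhedral norm. This resolves the open cases of the Manhattan norm and the maximum norm.
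\end{abstract}

\section{Introduction}\label{sec:intro}

Many paradoxes and many hard computational problems of Social Choice disappear once the preferences of the voters have some structure. One of the oldest sources of structure is geometry. In the model of Hotelling~\cite{Hot29}, known in psychology as \emph{unfolding}~\cite{Coo64}, voters and alternatives are points on a line, and voters prefer nearer alternatives to more distant ones. A profile that arises in this way is called \emph{$1$-D Euclidean}. Replacing the line by a normed space gives the multidimensional spatial models.

Every $1$-D Euclidean profile is single-peaked and single-crossing. These two ordinal relaxations are well understood. Each is characterized by finitely many forbidden configurations~\cite{BH11,BCW13}, so the number of voters or alternatives that must be deleted to reach it can be approximated within a constant factor, and can be computed quickly when it is small~\cite{BCW16,EL14}. For the spatial models themselves, three basic questions have remained open.
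\begin{itemize}
\item \emph{Is linear programming needed on the line?} The known polynomial-time recognition algorithms~\cite{DF94,EF14,Kno10} all solve a linear program. One would like a combinatorial algorithm, and an explicit list of obstructions like the one for interval graphs; see~\cite{CPW17,ELP22}.
\item \emph{How hard is it to find a nearby $1$-D Euclidean profile?} Bredereck, Chen, and Woeginger~\cite{BCW16} classified voter deletion and alternative deletion for nine restricted domains and left the $1$-D Euclidean domain as an open problem.
\item \emph{Is recognition tractable in higher dimensions if the norm is simple?} Peters~\cite{Pet17} proved intractability for the norm~$\ell_2$ and proposed $\ell_1$ and $\ell_\infty$ as a possible remedy. For these norms, only membership in \NP{} was known~\cite{CNSVW22,EST22,Pet17}.
\end{itemize}

\paragraph{Results of this paper.}
We answer the three questions with one construction. It starts from a placement on the line in which certain voters are exactly indifferent between certain alternatives, and encodes information in the way these ties are broken.

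Our central result (Theorem~\ref{thm:universal}) says that arbitrary systems of linear inequalities can be encoded in this way. Thus every algorithm that recognizes $1$-D Euclidean profiles is, after a logarithmic-space translation, an algorithm for general linear feasibility. We also prove that no sentence of monadic second-order logic characterizes the domain, even for three voters.

For the distance problems, we realize the minimum weight of a satisfying assignment of any monotone circuit exactly as the distance of a profile from the $1$-D Euclidean domain (Theorem~\ref{thm:circuit}). Under standard assumptions, this excludes both kinds of algorithms that are available for the ordinal domains. All our lower bounds on the line hold for profiles that are already single-peaked and single-crossing.

In higher dimensions, two copies of the construction can be joined so as to express disjunctions. This gives \NP-hardness of recognition for every norm whose unit ball is a polytope (Theorem~\ref{thm:poly}). Table~\ref{tab:results} gives an overview.

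\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Restriction & Recognition & Maverick deletion & Alternative deletion\\
\midrule
Single-peaked & in \PT & \NP-complete, \FPT & in \PT\\
Single-crossing & in \PT & in \PT & \NP-complete, \FPT\\
$\ell_2$, $d\ge2$ & $\exists\R$-complete & hard for $k=0$ & hard for $k=0$\\
\midrule
$1$-D Euclidean & \PT-complete (Cor.~\ref{cor:P}) & \WP-complete (Cor.~\ref{cor:dist}) & \WP-complete (Cor.~\ref{cor:dist})\\
$\ell_1$, $\ell_\infty$, $d\ge2$ & \NP-complete (Thm.~\ref{thm:poly}) & hard for $k=0$ & hard for $k=0$\\
\bottomrule
\end{tabular}
\caption{The upper part is known~\cite{BCW16,ELP13,Pet17}; the hardness results in the lower part are new. The parameter is the number~$k$ of deletions. The two \WP-complete problems are also \NP-complete.}
\label{tab:results}
\end{table}

\paragraph{Related work.}
Closest to our work on the line is the theorem of Chen, Pruhs, and Woeginger~\cite{CPW17} that the $1$-D Euclidean domain has infinitely many minimal obstructions. They refute embeddability by adding up a cycle of midpoint inequalities, and our rings are cycles of this kind. What we add is that a cycle can impose a prescribed inequality on the voters, and that many cycles can be combined without imposing anything else. Perturbing a degenerate configuration is an idea familiar from the universality of line arrangements~\cite{Mne88,Sho91}, on which the result of Peters~\cite{Pet17} rests.

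Distances to restricted domains were studied in~\cite{BCW16,EL14,ELP13,JPE18}. Faliszewski et al.~\cite{FJKPSS26} recently showed that the swap distance is fixed-parameter tractable for all domains with finitely many obstructions. Expressing circuits by linear inequalities is a standard technique, and Abrahamson, Downey, and Fellows~\cite{ADF95} proved that deleting inequalities to make a system solvable is \WP-complete.

For $\ell_1$ and $\ell_\infty$, previous work concerns small profiles and extremal questions~\cite{CNSVW22,EST22}. In particular, Escoffier, Spanjaard, and Tydrichov\'a~\cite{EST22} bound the number of alternatives that can be ranked last. We use the equality case of this kind of bound to control an unknown embedding.

\paragraph{Article outline.}
Section~\ref{sec:def} fixes the terminology. The results appear in three sections:
\begin{enumerate}
\item Section~\ref{sec:line} introduces rings and proves universality and the results on recognition and characterization.
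\item Section~\ref{sec:dist} treats the distance problems, by reductions from problems on circuits and hypergraphs.
\item Section~\ref{sec:poly} treats polyhedral norms, by a reduction from hypergraph coloring.
\end{enumerate}
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries and basic notations}\label{sec:def}

A \emph{profile} consists of a set~$A$ of $m$ alternatives, a set~$V$ of $n$ voters, and a linear order~$\succ_v$ on~$A$ for every voter~$v$. Different voters may have the same order. A \emph{subprofile} is obtained by deleting voters and alternatives.

A profile is \emph{single-peaked} if the alternatives can be ordered so that, among any three of them, no voter ranks the middle one last. It is \emph{single-crossing} if the voters can be ordered so that the preference between any two alternatives changes at most once along this order.

\subsection{Spatial profiles}

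\begin{definition}[Embedding]
An \emph{embedding} of a profile into $(\R^d,\|\cdot\|)$ is a map $x\colon A\cup V\to\R^d$ such that $a\succ_v b$ implies $\|x(a)-x(v)\|<\|x(b)-x(v)\|$. A profile is \emph{$1$-D Euclidean} if it has an embedding into the real line.
\end{definition}

On the line, if $x(b)<x(a)$, then $v$ is closer to~$a$ when $x(a)+x(b)<2x(v)$ and closer to~$b$ when $x(a)+x(b)>2x(v)$. The next lemma tells us which of two alternatives is on the left.

\begin{lemma}\label{lem:sides}
Let $x$ be an embedding into the line, and suppose that $x(u)<x(w)$, $b\succ_u a$, and $a\succ_w b$. Then $x(b)<x(a)$. If, moreover, both voters prefer some alternative~$o$ to $a$ and to~$b$, then $x(b)<x(u)<x(w)<x(a)$.
\end{lemma}

\begin{proof}
The midpoint of $x(a)$ and $x(b)$ lies strictly between the two voters, with $b$ on the side of~$u$ and $a$ on the side of~$w$. This gives the first claim, as well as $x(b)<x(w)$ and $x(u)<x(a)$. The points closer to~$o$ than to~$a$ form a convex set that contains $x(u)$ and $x(w)$ but not $x(a)$. So $x(a)\notin[x(u),x(w)]$, and the same holds for~$b$.
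\end{proof}

A norm is \emph{polyhedral} if its unit ball is a polytope. In this case $\|p\|=\max_i\varphi_i(p)$, with one linear functional~$\varphi_i$ for each facet. The Manhattan norm~$\ell_1$ and the maximum norm~$\ell_\infty$ are examples.

\subsection{Central problems}

The \emph{recognition problem} for a fixed normed space asks whether a given profile has an embedding into it. The distance problems are the following.

\decprob{Euclidean Maverick Deletion (Alternative Deletion, Swap Distance)}
{A profile and an integer $k\ge0$.}
{Can the profile be made $1$-D Euclidean by at most $k$ deletions of voters (deletions of alternatives, swaps)?}

Here a \emph{swap} exchanges two consecutive alternatives in the order of one voter. Recognition on the line is in~\PT~\cite{DF94}, so the three problems are in~\NP. A solution is described by $O(k\log(n+m))$ bits, so with parameter~$k$ they are also in~\WP; see~\cite{FG06}.

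We will twice use the following \NP-complete problem~\cite{Lov73}.

\decprob{Hypergraph 2-Coloring}
{A $3$-uniform hypergraph $H$.}
{Can the vertices be colored with two colors so that no edge is monochromatic?}

\section{One-dimensional Euclidean profiles}\label{sec:line}

\subsection{Rings}

In our constructions, alternatives are designated as \emph{left} or \emph{right}. It is convenient to describe points on the line by a \emph{placement} $z\colon A\cup V\to\R$, which puts
\[
\text{a voter } v \text{ at } z(v)/2,\qquad
\text{a right alternative } a \text{ at } z(a),\qquad
\text{a left alternative } b \text{ at } {-z(b)}.
\]
A placement is \emph{oriented} if it puts all left alternatives to the left of all right alternatives. In an oriented placement, $v$ is closer to~$a$ than to~$b$ if and only if $z(a)-z(b)<z(v)$.

A \emph{link} is a triple $(v,a,b)$ of a voter, a right alternative, and a left alternative, with one of $a,b$ declared the \emph{winner}. Its \emph{slack} under~$z$ is $z(v)-z(a)+z(b)$ if $a$ wins, and the negative of this number if $b$ wins. So in an oriented placement, the slack is positive exactly if $v$ is closer to the winner.

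\begin{definition}[Ring]
Let $2\le\ell\le6$. A \emph{ring} on a sequence $(u_1,w_1,\dots,u_\ell,w_\ell)$ of voters consists of new right alternatives $a_1,\dots,a_\ell$, new left alternatives $b_1,\dots,b_\ell$, and the following links for $1\le h\le\ell$, where $b_{\ell+1}=b_1$:
\[
(u_h,a_h,b_h)\text{ with winner }a_h,\qquad (w_h,a_h,b_{h+1})\text{ with winner }b_{h+1}.
\]
The \emph{balance} of the ring under~$z$ is $\sum_{h=1}^{\ell}\bigl(z(u_h)-z(w_h)\bigr)$.
\end{definition}

\begin{lemma}\label{lem:ring}
The slacks of the links of a ring add up to its balance. Conversely, let $z$ be given on the voters and on~$b_1$. For any $2\ell$ numbers that add up to the balance, $z$ extends uniquely to the alternatives of the ring so that these numbers are the slacks.
\end{lemma}

\begin{proof}
In the sum of the slacks, each alternative occurs once with each sign. For the converse, the first $2\ell-1$ slacks determine $z(a_1),z(b_2),\dots,z(a_\ell)$ one after another, and the last slack is then correct by the first statement.
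\end{proof}

In particular, all slacks can be made positive if and only if the balance is positive. Whatever the balance is, we can make any one chosen slack negative and all others positive.

To keep rings from interfering with each other, we build positions from the numbers $100,100^2,100^3,\dots$, which we call \emph{symbols}. Every comparison between such positions, or between distances, will amount to finding the sign of an integer combination of symbols with coefficients of absolute value less than~$100$. This sign is that of the leading nonzero coefficient. We may therefore treat the symbols as linearly independent, and our reductions only need to handle coefficients.

\begin{definition}[Ring system]
A \emph{ring system} consists of voters, rings on these voters, and a \emph{base placement}~$q$ with the following properties.
\begin{itemize}
\item The values $q(v)$ of the voters are distinct combinations of symbols with coefficients in $\{-1,0,1\}$.
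\item Every link has slack zero under~$q$.
\item In every ring, $q(b_1)$ is a symbol of its own, the \emph{ring symbol}, which is larger than all symbols used for voters.
\end{itemize}
A \emph{tie} is a voter together with two alternatives at equal distance from that voter under~$q$. The system is \emph{clean} if the alternatives occupy distinct points and every tie is a link.
\end{definition}

By Lemma~\ref{lem:ring}, to specify a ring system it suffices to give base values of the voters for which all rings have balance zero. The base value of an alternative is then its ring symbol plus a signed sum of fewer than twelve voter values. Thus $q$ is oriented, and all voters lie between the left and the right alternatives. Moreover, alternatives of different rings never coincide and are never tied.

In the \emph{profile of a clean ring system}, every voter ranks the alternatives by distance under~$q$ and breaks each tie in favor of the winner of the link. We allow two additions, neither of which creates a tie. We may add two \emph{guards}, which are voters placed to the left and to the right of all other points. Or we may add a \emph{center}, which is an alternative~$o$ placed at~$0$. The center is neither left nor right, a placement~$z$ puts it at~$z(o)$, and all voters of the system rank it first.

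\begin{lemma}\label{lem:profile}
Let $\PP$ be the profile of a clean ring system, possibly with guards or a center. Then $\PP$ is single-peaked and single-crossing. Let $\PP'$ be a subprofile, and say that a link \emph{survives} if its three members are in~$\PP'$.
\begin{enumerate}
\item[(a)] If all surviving links have positive slack under a placement~$z$, then $z+Kq$ is an oriented embedding of~$\PP'$ for all large~$K$.
\item[(b)] In every oriented embedding of~$\PP'$, all surviving links have positive slack.
\item[(c)] If $\PP'$ contains both guards, then every embedding of~$\PP'$ is oriented, possibly after reflecting the line.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the voters and the alternatives by their base positions. Among three distinct points, the middle one is strictly closer to any given voter than one of the outer two is, so $\PP$ is single-peaked. At most one voter lies at the midpoint of two given alternatives, so $\PP$ is single-crossing however that voter decides.

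For~(a), note that $(z+Kq)/K$ tends to~$q$. For large~$K$, the placement $z+Kq$ is therefore oriented and preserves all strict comparisons of distances under~$q$. The remaining comparisons in~$\PP'$ are the surviving links. Their slack under $z+Kq$ equals their slack under~$z$, so they come out correctly as well. Part~(b) holds by the definition of slack. For~(c), one guard prefers every left alternative to every right alternative and the other guard does the opposite, so Lemma~\ref{lem:sides} applies.
\end{proof}

\subsection{Universality}\label{sub:universal}

Call an inequality \emph{simple} if it has the form $\sigma_1y_1+\sigma_2y_2+\sigma_3y_3>0$, with three distinct variables and signs $\sigma_h\in\{-1,1\}$. An inequality $L>0$ of the same form with only one or two variables can be \emph{padded}: we replace it by the simple inequalities $L+D>0$ and $L-D>0$, where $D$ is a sum of two new variables or is one new variable, respectively. This does not change the possible values of the old variables.

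Given a list~$\Sigma$ of simple inequalities, possibly with repetitions, we define a ring system~$R(\Sigma)$. For every variable~$y$ there are four voters $y^1,y^2,y^3,y^4$, and we write
\[
y[z]=z(y^1)-z(y^2)+z(y^3)-z(y^4).
\]
The base values of $y^1,y^2,y^3$ are three new symbols, and $q(y^4)$ is determined by $y[q]=0$. For every inequality $\sigma_1y_1+\sigma_2y_2+\sigma_3y_3>0$ in the list there is a ring with $\ell=6$ in which, for $h=1,2,3$,
\[
(u_h,w_h,u_{h+3},w_{h+3})=
\begin{cases}
(y_h^1,y_h^2,y_h^3,y_h^4)&\text{if }\sigma_h=1,\\
(y_h^2,y_h^1,y_h^4,y_h^3)&\text{if }\sigma_h=-1.
\end{cases}
\]
The balance of this ring under~$z$ is $\sigma_1y_1[z]+\sigma_2y_2[z]+\sigma_3y_3[z]$. It vanishes for $z=q$, as required.

\begin{lemma}\label{lem:clean}
The ring system $R(\Sigma)$ is clean.
\end{lemma}

\begin{proof}
Any three of the four base values belonging to a variable are linearly independent, and different variables use different symbols. Hence a nontrivial linear relation among the base values of voters involves all four voters of some variable.

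Let $c\ne c'$ be alternatives of the same ring. View the ring as a cycle of length twelve whose edges are the links. These links have twelve distinct voters, and the voters of one variable occur in positions $j,j+1,j+6,j+7$ for some~$j$. The cycle contains a path from $c$ to~$c'$ with at most six links, and this path contains at most two voters of each variable. The difference $q(c)-q(c')$ is a signed sum of the base values of the voters on the path. It is therefore nonzero, so the alternatives occupy distinct points.

A tie must now consist of a voter~$v$, a right alternative~$c$, and a left alternative~$c'$ of the same ring, with $q(c)-q(c')-q(v)=0$. This relation involves at most three voters of each variable, so it is trivial. Thus the path is a single link with voter~$v$.
\end{proof}

The \emph{size} of an integer matrix is the number of its rows and columns plus the total binary length of its nonzero entries. Inequalities between vectors are meant in every coordinate.

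\begin{theorem}\label{thm:universal}
Given a nonempty integer matrix~$B$ of size~$N$ with $r$ columns, one can construct in logarithmic space a single-peaked and single-crossing profile with $O(N)$ voters and $O(N)$ alternatives that has the following property. It contains two guards and voters $y_i^1,\dots,y_i^4$ for $1\le i\le r$ such that, as $x$ ranges over its embeddings into the line with the left guard to the left of the right guard, the vector
\[
\bigl(x(y_i^1)-x(y_i^2)+x(y_i^3)-x(y_i^4)\bigr)_{1\le i\le r}
\]
ranges exactly over $\{y\in\R^r\mid By>0\}$. In particular, the profile is $1$-D Euclidean if and only if $By>0$ has a solution.
\end{theorem}

\begin{proof}
We first turn $By>0$ into a list~$\Sigma$ of simple inequalities. Consider one row of~$B$. Going through the binary digits of its entries from the most significant position downwards, we can compute its product with~$y$ from the initial value~$0$ by steps $s\mapsto s\pm y_i$ and $s\mapsto2s$. All rows together need $O(N)$ steps. We introduce a new variable for every intermediate value and impose the following inequalities:
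\begin{itemize}
\item $s<0$ for the initial variable~$s$;
\item $s'<s\pm y_i$ for a step from $s$ to~$s'$ that adds or subtracts~$y_i$;
\item $t<s$ and $s'<s+t$, with a further new variable~$t$, for a doubling step from $s$ to~$s'$;
\item $s>0$ for the final variable~$s$.
\end{itemize}
By induction, the first three kinds of inequalities force each variable for an intermediate value to be smaller than that value, and they allow all these variables to be arbitrarily close to their values. So the inequalities of the row can be satisfied exactly if its product with~$y$ is positive. After padding, we have a list~$\Sigma$ of $O(N)$ simple inequalities whose solutions project onto $\{y\mid By>0\}$.

Take the profile of $R(\Sigma)$ with guards. By Lemmas~\ref{lem:profile} and~\ref{lem:clean}, it is single-peaked and single-crossing. The list~$\Sigma$ and each coefficient of each base value can be computed in logarithmic space. Two alternatives are compared by scanning coefficients, so the profile can be computed in logarithmic space as well. By Lemma~\ref{lem:sides}, the embeddings in the statement are the oriented ones. Since $\{y\mid By>0\}$ is a cone, the factor~$2$ between $x$ and~$z$ on the voters is immaterial.

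Let $z$ be an oriented embedding. By Lemma~\ref{lem:profile}(b), all slacks are positive, and hence so are all balances. Thus the numbers $y[z]$ solve~$\Sigma$.

Conversely, take a solution of~$\Sigma$ and choose $z$ on the voters so that $y[z]$ is the value of~$y$, for every variable~$y$. All balances are positive, so by Lemma~\ref{lem:ring} we can extend~$z$ with all slacks positive. By Lemma~\ref{lem:profile}(a), $z+Kq$ is an oriented embedding for large~$K$, and $y[z+Kq]=y[z]$ for every variable.
\end{proof}

As an example, consider the system $y_1>0$ and $y_{i+1}>2y_i$ for $1\le i<r$. It yields a $1$-D Euclidean profile with $O(r)$ voters and alternatives. In an embedding with integer coordinates we have $y_1\ge1$ and hence $y_r\ge2^{r-1}$, so every such embedding has diameter at least~$2^{r-2}$.

\subsection{Recognition and characterization}

\begin{corollary}\label{cor:P}
Feasibility of linear programs reduces in logarithmic space to recognizing $1$-D Euclidean profiles. The latter problem is \PT-complete, even for single-peaked and single-crossing profiles.
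\end{corollary}

\begin{proof}
An integer system $My\le c$ is solvable over the reals if and only if $My<c+2^{-L}\mathbf{1}$ is, where $L$ is a fixed polynomial in the input length~\cite[Section~8.7]{PS82}. This in turn is solvable if and only if the homogeneous system $2^L(tc-My)+t\mathbf{1}>0$, $t>0$ is. Now apply Theorem~\ref{thm:universal}. Linear feasibility is \PT-hard~\cite{DLR79}, and recognition is in~\PT~\cite{DF94}.
\end{proof}

A class with infinitely many obstructions may still have a useful characterization. For instance, interval graphs are the chordal graphs without asteroidal triples~\cite{LB62}. Conditions of this kind can be expressed in \emph{monadic second-order logic} (MSO). For profiles, an MSO sentence may use the relation $a\succ_v b$ and may quantify over voters, alternatives, and sets of these.

\begin{theorem}\label{thm:mso}
No MSO sentence characterizes the $1$-D Euclidean profiles, even among the single-peaked and single-crossing profiles with three voters.
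\end{theorem}

\begin{proof}
For profiles on the voters $v_1,v_2,v_3$, let $\QQ\cdot\QQ'$ be the profile on the disjoint union of their alternatives in which every voter ranks those of~$\QQ$ above those of~$\QQ'$. We write $o$ for the profile with one alternative.

For $k\ge1$, let $\QQ_k$ have right alternatives $a_0,\dots,a_{3k+2}$ and left alternatives $b_0,\dots,b_{3k+2}$. It is induced by the placement with values $-\frac12$, $\frac32$, $3k+\frac12$ for $v_1,v_2,v_3$ and value $\theta+i$ for both $a_i$ and~$b_i$. For large~$\theta$ there are no ties, and the profile does not depend on~$\theta$. Every profile $o\cdot\QQ_k\cdot\QQ_l$ is single-crossing along $v_1,v_2,v_3$. It is also single-peaked: put $o$ in the middle of the axis, $\QQ_k$ around it, and $\QQ_l$ outside. Using two values of~$\theta$ that are far apart, we see that $o\cdot\QQ_k\cdot\QQ_k$ is $1$-D Euclidean.

We claim that every embedding~$z$ of $o\cdot\QQ_k$ satisfies
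\begin{equation}\label{eq:ratio}
k<\frac{z(v_3)-z(v_1)}{z(v_2)-z(v_1)}<3k+2.
\end{equation}
After a reflection, $\alpha=z(v_2)-z(v_1)$ is positive. Voter~$v_1$ prefers $b_i$ to~$a_i$ and voter~$v_2$ prefers $a_i$ to~$b_i$, so $z$ is oriented by Lemma~\ref{lem:sides}. The preferences of the three voters give each of the following inequalities whenever its indices exist:
\begin{align*}
z(a_{i-1})&<z(b_i)+z(v_1)<z(a_i),\\
z(a_{i+1})&<z(b_i)+z(v_2)<z(a_{i+2}),\\
z(a_{3k+1})&<z(b_1)+z(v_3)<z(a_{3k+2}).
\end{align*}
The first two lines yield $z(a_{i+1})-z(a_i)<\alpha$ and $z(a_{i+2})-z(a_{i-1})>\alpha$. Combining the third line with the first line for $i=1$, we get
\[
k\alpha<z(a_{3k+1})-z(a_1)<z(v_3)-z(v_1)<z(a_{3k+2})-z(a_0)<(3k+2)\alpha .
\]
This proves~\eqref{eq:ratio}. Hence $o\cdot\QQ_k\cdot\QQ_l$ is not $1$-D Euclidean if $l\ge3k+2$.

With three fixed voters, an MSO sentence about profiles translates into an MSO sentence about a set with three linear orders. Let $\rho$ be its quantifier rank, and call two such structures equivalent if they satisfy the same MSO sentences of rank at most~$\rho$. There are finitely many equivalence classes. By the Feferman--Vaught theorem for MSO~\cite{Mak04}, the class of $\QQ\cdot\QQ'$ depends only on the classes of $\QQ$ and~$\QQ'$. Some class contains infinitely many of the profiles~$\QQ_k$, and hence contains $\QQ_k$ and~$\QQ_l$ with $l\ge3k+2$. The sentence cannot distinguish $o\cdot\QQ_k\cdot\QQ_k$ from $o\cdot\QQ_k\cdot\QQ_l$.
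\end{proof}

Avoiding finitely many subprofiles is a first-order property, so Theorem~\ref{thm:mso} implies the result of~\cite{CPW17} that no finite list of obstructions exists. The number three is optimal, because every single-peaked profile with two voters is $1$-D Euclidean~\cite{CG21}.

\section{Nearly Euclidean profiles}\label{sec:dist}

\subsection{Maverick deletion, alternative deletion, and swaps}

A \emph{monotone circuit}~$C$ consists of inputs and of AND and OR gates, each with two distinct predecessors. A set~$S$ of inputs \emph{satisfies}~$C$ if the output is true when exactly the inputs in~$S$ are true. Let $\opt(C)$ be the least size of such a set.

\decprob{Weighted Monotone Circuit Satisfiability}
{A monotone circuit $C$ and an integer $k\ge 0$.}
{Is $\opt(C)\le k$?}

\begin{theorem}\label{thm:circuit}
Given a monotone circuit~$C$, one can construct in polynomial time a single-peaked and single-crossing profile for which the least numbers of voter deletions, of alternative deletions, and of swaps that make it $1$-D Euclidean are all equal to $\opt(C)$.
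\end{theorem}

\begin{proof}
Let the inputs be $1,\dots,r$, and note that $\opt(C)\le r$. We take a variable~$y_g$ for every input or gate~$g$. The \emph{circuit inequalities} are
\begin{itemize}
\item $y_g<y_h$ and $y_g<y_{h'}$ for an AND gate~$g$ with predecessors $h,h'$;
\item $y_g<y_h+y_{h'}$ for an OR gate~$g$ with predecessors $h,h'$;
\item $y_g>0$ for the output~$g$.
\end{itemize}
For every input~$i$ we take two more variables $s_i,t_i$ and the inequalities
\begin{equation}\label{eq:switch}
(E_i)\quad -y_i+s_i+t_i>0,\qquad\qquad (E_i')\quad -y_i-s_i-t_i>0,
\end{equation}
which together imply $y_i<0$. Let $\Sigma$ consist of the padded circuit inequalities, each listed $r+1$ times, and of the inequalities~\eqref{eq:switch}, each listed once. Take the profile of $R(\Sigma)$ with guards, and replace every voter other than $s_1^1,\dots,s_r^1$ by $r+1$ identical voters. The result is single-peaked and single-crossing.

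For the upper bounds, let $S$ satisfy~$C$ and let $\varepsilon>0$. Put $y_i=1$ and $s_i=t_i=-1$ for $i\in S$, and put $y_i=-\varepsilon$ and $s_i=t_i=0$ for the other inputs. Put $y_g=\min(y_h,y_{h'})-\varepsilon$ at AND gates and $y_g=y_h+y_{h'}-\varepsilon$ at OR gates. As $\varepsilon\to0$, the value $y_g$ tends to zero at false gates and to a positive number at true gates. For small~$\varepsilon$, with the padding variables set to zero, all inequalities of~$\Sigma$ hold except $(E_i)$ for $i\in S$.

For $i\in S$, let $\lambda_i$ be the link with voter~$s_i^1$ in the ring of~$(E_i)$. By Lemma~\ref{lem:ring}, there is a placement~$z$ under which these $|S|$ links have negative slack and all other links have positive slack. If we delete the voter of each~$\lambda_i$, or one alternative of each~$\lambda_i$, then the profile becomes $1$-D Euclidean by Lemma~\ref{lem:profile}(a); identical voters are placed at the same point. Furthermore, the two alternatives of~$\lambda_i$ are consecutive in the order of~$s_i^1$. By the proof of Lemma~\ref{lem:profile}(a), $z+Kq$ embeds the profile in which these $|S|$ pairs are swapped. So all three distances are at most $\opt(C)$.

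For the lower bounds, suppose that deleting $k\le r$ voters, or $k\le r$ alternatives, leaves a $1$-D Euclidean profile. Let $S$ be the set of inputs~$i$ for which $s_i^1$ or an alternative in the ring of $(E_i)$ or $(E_i')$ was deleted. Then $|S|\le k$. Every replicated voter, including each guard, retains a copy, and we keep one. Every padded circuit inequality retains a ring in which all links survive, and so do $(E_i)$ and $(E_i')$ for $i\notin S$. By Lemma~\ref{lem:profile}(b) and~(c), there is a placement under which all these rings have positive balance. Hence the circuit inequalities have a solution with $y_i<0$ for all inputs $i\notin S$. By induction, $y_g<0$ at every gate that is false under~$S$. The output has $y_g>0$, so $S$ satisfies~$C$ and $k\ge\opt(C)$.

Finally, suppose that $k$ swaps make the profile $1$-D Euclidean. Delete one alternative from each swapped pair. The profiles before and after the swaps agree on the remaining alternatives, so at most $k$ alternative deletions suffice. Again $k\ge\opt(C)$.
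\end{proof}

\begin{corollary}\label{cor:dist}
The following statements hold for \textsc{Euclidean Maverick Deletion}, \textsc{Euclidean Alternative Deletion}, and \textsc{Euclidean Swap Distance}, even on single-peaked and single-crossing profiles.
\begin{enumerate}
\item[(a)] The problem is \NP-complete, and it is \WP-complete with parameter~$k$.
\item[(b)] For every $\varepsilon>0$, approximating the distance within a factor of $2^{\log^{1-\varepsilon}(n+m)}$ is \NP-hard.
\item[(c)] Unless $\FPT=\textsf{W[1]}$, there are no computable functions $f$ and $\rho$, with $\rho(k)\ge k$, such that distance at most~$k$ can be distinguished from distance greater than~$\rho(k)$ in time $f(k)\cdot(n+m)^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
\textsc{Weighted Monotone Circuit Satisfiability} is \NP-complete and \WP-complete~\cite{ADF95,FG06}. For circuits of size~$N$ and every $\varepsilon>0$, approximating $\opt(C)$ within $2^{\log^{1-\varepsilon}N}$ is \NP-hard~\cite{DS04}. Statement~(c) for $\opt(C)$ is due to Marx~\cite{Mar13}. Theorem~\ref{thm:circuit} preserves the optimum and has $n+m\le N^{O(1)}$, so all three results transfer.
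\end{proof}

\subsection{Large Euclidean groups of voters}

A largest single-crossing set of voters can be found in polynomial time~\cite{BCW16}, and so can a partition of the voters into two single-crossing sets~\cite{JPE18}. The next theorem shows that the $1$-D Euclidean sets of voters have no comparable structure.

\begin{theorem}\label{thm:hyper}
Given a $3$-uniform hypergraph~$H$, one can construct in polynomial time a single-peaked and single-crossing profile whose voters are the vertices of~$H$, such that a set of voters forms a $1$-D Euclidean profile if and only if it contains no edge of~$H$.
\end{theorem}

\begin{proof}
Let the vertices be $1,\dots,n$, and let their base values be symbols $\xi_1<\dots<\xi_n$. For every edge $\{i,j,k\}$ with $i<j<k$, take a ring on $(i,j,k,i,j,k)$. Its balance is zero under every placement. With ring symbol~$\theta$, its base values are
\begin{align*}
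q(a_1)&=\theta+\xi_i,& q(a_2)&=\theta+\xi_i-\xi_j+\xi_k,& q(a_3)&=\theta+\xi_k,\\
q(b_1)&=\theta,& q(b_2)&=\theta+\xi_i-\xi_j,& q(b_3)&=\theta-\xi_j+\xi_k.
\end{align*}
These values are distinct. For the three pairs $(a_1,b_3)$, $(a_2,b_1)$, $(a_3,b_2)$ that are not in a link, the difference of the base values involves three symbols, so it is not the value of a voter. The system is therefore clean. We take its profile with a center.

For the ``if'' part, consider a set of voters that contains no edge. Every ring has a link that does not survive. By Lemma~\ref{lem:ring}, all surviving links can be given positive slack, and Lemma~\ref{lem:profile}(a) provides an embedding.

For the ``only if'' part, suppose that the voters $i<j<k$ of an edge can be embedded together with their ring and the center. We may assume that $i$ lies to the left of~$k$. For each of the pairs $(a_1,b_2)$, $(a_2,b_1)$, $(a_3,b_3)$, the difference of the base values lies strictly between $\xi_i$ and~$\xi_k$. So $i$ prefers the left member of each pair and $k$ prefers the right member. By Lemma~\ref{lem:sides}, the embedding is oriented. All six slacks are then positive, although their sum is zero, a contradiction.
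\end{proof}

To illustrate the construction, we show the profile for a single edge, with the links underlined:
\begin{align*}
\text{voter }i\colon\quad& o\succ b_2\succ\underline{a_1\succ b_1}\succ\underline{b_3\succ a_2}\succ a_3,\\
\text{voter }j\colon\quad& o\succ\underline{b_2\succ a_1}\succ b_1\succ a_2\succ\underline{a_3\succ b_3},\\
\text{voter }k\colon\quad& o\succ a_1\succ\underline{a_2\succ b_2}\succ\underline{b_1\succ a_3}\succ b_3.
\end{align*}

\begin{corollary}
For every $\varepsilon>0$, it is \NP-hard to approximate the largest size of a $1$-D Euclidean set of voters within $n^{1-\varepsilon}$. Deciding whether the voters can be split into two $1$-D Euclidean sets is \NP-complete. Both statements hold for single-peaked and single-crossing profiles.
\end{corollary}

\begin{proof}
Given a graph~$G$, let $H$ consist of all triples of vertices that contain an edge of~$G$. A set of at least three vertices contains no edge of~$H$ exactly if it is independent in~$G$. Approximating the independence number within $n^{1-\varepsilon}$ is \NP-hard~\cite{Zuc07}, which gives the first statement. The second follows by applying Theorem~\ref{thm:hyper} to an instance of \textsc{Hypergraph 2-Coloring}.
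\end{proof}

\section{Polyhedral norms}\label{sec:poly}

\begin{theorem}\label{thm:poly}
Fix $d\ge2$ and a polyhedral norm on~$\R^d$. Deciding whether a profile has an embedding into this space is \NP-hard. If the unit ball is a rational polytope, as it is for $\ell_1$ and $\ell_\infty$, the problem is \NP-complete.
\end{theorem}

The proof goes through an intermediate model, in which we prescribe for every alternative the facets that may determine its distance from the voters.

\begin{definition}[Typed profile]
A \emph{typed profile} is a profile in which every alternative~$c$ has a \emph{type} $T(c)\in\{\{1\},\{2\},\{3\},\{1,2\}\}$, together with a linear order~$<_i$ on $\{c\mid i\in T(c)\}$ for each $i\in\{1,2,3\}$. Given real numbers $z_i(c)$ for $i\in T(c)$, and $z_1(v),z_2(v)$ for every voter~$v$, we put $z_3(v)=0$ and define the \emph{cost}
\[
\kappa_z(v,c)=\max_{i\in T(c)}\bigl(z_i(c)-z_i(v)\bigr).
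\]
We call $z$ a \emph{valuation} if $c\succ_v c'$ implies $\kappa_z(v,c)<\kappa_z(v,c')$. A valuation is \emph{sorted} if every $z_i$ is strictly increasing along~$<_i$.
\end{definition}

\subsection{From hypergraphs to typed profiles}

\begin{lemma}\label{lem:typed}
Given a $3$-uniform hypergraph~$H$, one can construct in polynomial time a typed profile that has a sorted valuation if $H$ is $2$-colorable, and has no valuation otherwise.
\end{lemma}

\begin{proof}
For every vertex~$j$, take variables $y_j,s_j,t_j$. Let $\Sigma$ consist of the inequalities $(E_j)$ and $(E_j')$ from~\eqref{eq:switch} for every vertex~$j$, and of the \emph{edge inequality} $y_j+y_k+y_l>0$ for every edge $\{j,k,l\}$. We list the variables of $(E_j)$ in the order $y_j,s_j,t_j$. In its ring, the links that contain $a_6$ or~$b_1$ are then
\[
(t_j^3,a_6,b_6)\text{ with winner }a_6,\quad
(t_j^4,a_6,b_1)\text{ with winner }b_1,\quad
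(y_j^2,a_1,b_1)\text{ with winner }a_1 .
\]
We call the middle one the \emph{switch} of~$j$.

\smallskip\noindent\emph{Construction.}
Take two copies of $R(\Sigma)$, numbered $1$ and~$2$. They use disjoint sets of symbols, except that for each~$j$ the two rings of $(E_j)$ have the same ring symbol~$\theta_j$. For each~$j$, glue the two switches of~$j$ together: the two voters become one voter~$\hat v_j$, the two right alternatives become one alternative~$\hat a_j$, and the two left alternatives become one alternative~$\hat b_j$. Glued objects belong to both copies. The type of a right alternative is the set of copies to which it belongs, and every left alternative has type~$\{3\}$.

For $i\in\{1,2\}$, let $q_i$ assign to the voters and right alternatives of copy~$i$ their base values in that copy. For voters outside copy~$i$, put $q_i(v)=\omega$, where $\omega$ is a new symbol larger than all others. Let $q_3$ assign to every left alternative its base value; for $\hat b_j$ this is $\theta_j$ in both copies.

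In every link, the two alternatives have the same cost~$\kappa_q$ for its voter. Indeed, both terms of $\kappa_q(\hat v_j,\hat a_j)$ equal~$\theta_j$, and the following holds for the other links.
\begin{itemize}
\item[$(*)$] If $(v,a,b)$ is a link of copy~$i$ and not a switch, then the maximum in $\kappa_q(v,a)$ is attained only at~$i$.
\end{itemize}
This is trivial unless $a=\hat a_j$. In that case $v$ is the voter~$t_j^3$ of copy~$i$, so the other term contains~$-\omega$.

We claim that each $q_i$ is injective on the alternatives on which it is defined, and that equal costs occur only in links. Consider a term $q_i(c)-q_i(v)$ with $q_i(v)\ne\omega$. It uses the symbols of a single copy and contains exactly one ring symbol, with coefficient~$1$. So if such a term from copy~$1$ equals such a term from copy~$2$, then both equal $\theta_j$ for some~$j$. Since the two copies are clean, $q_1$ and $q_2$ are injective, and $\hat b_j$ is the only left alternative with value~$\theta_j$. It follows that $q_3$ is injective as well.

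Now suppose that $q_i(c)-q_i(v)=q_{i'}(c')-q_{i'}(v)$, where $c\ne c'$, $i\in T(c)$, and $i'\in T(c')$. By injectivity, we may assume $i<i'$. At most one of $q_i(v)$ and $q_{i'}(v)$ equals~$\omega$, so the equation shows that neither does. There are two cases.
\begin{enumerate}
\item[(i)] If $i'=3$, then $v$ and $c$ belong to copy~$i$. So does~$c'$, because if it belongs to the other copy, then $q_3(c')=\theta_j$ for some~$j$, and $c'=\hat b_j$ belongs to both. As copy~$i$ is clean, $(v,c,c')$ is a link.
\item[(ii)] If $(i,i')=(1,2)$, then $v$ is a glued voter and both sides equal some~$\theta_j$. Hence $(v,c,\hat b_j)$ is a link of copy~$1$, and $(v,c',\hat b_j)$ is a link of copy~$2$. Since $y_j^2$ is not glued, both are switches. Then $c=c'=\hat a_j$, a contradiction.
\end{enumerate}
This proves the claim. In particular, no voter has equal costs for three alternatives. We let every voter rank the alternatives by increasing cost~$\kappa_q$, breaking each tie in favor of the winner of the link, and we let $<_i$ be the order of the values of~$q_i$.

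\smallskip\noindent\emph{Correctness.}
Any numbers $z_1,z_2,z_3$ define a placement of copy~$i$: use $z_i$ on its voters and right alternatives, and $z_3$ on its left alternatives. Slacks in copy~$i$ refer to this placement. The point of the gluing is that
\begin{equation}\label{eq:or}
\kappa_z(\hat v_j,\hat a_j)-\kappa_z(\hat v_j,\hat b_j)
\quad\text{is the larger of the slacks of the two switches of } j.
\end{equation}

Suppose that $z$ is a valuation, and let $(v,a,b)$ be a link of copy~$i$ that is not a switch. If $a$ wins, then $z_i(a)-z_i(v)\le\kappa_z(v,a)<z_3(b)$. If $b$ wins, then $T(a)=\{i\}$, and so $z_3(b)<z_i(a)-z_i(v)$. In both cases the slack is positive. By Lemma~\ref{lem:ring}, the values of the variables in each copy satisfy all edge inequalities and all~$(E_j')$. By~\eqref{eq:or}, for every vertex~$j$ there is a copy in which $(E_j)$ holds as well, so that $y_j<0$ in that copy. Color~$j$ with the number of such a copy. An edge whose vertices all had color~$i$ would violate its edge inequality in copy~$i$. Hence $H$ is $2$-colorable.

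Conversely, take a proper coloring with the colors $1$ and~$2$. In copy~$i$, put $(y_j,s_j,t_j)=(-1,0,0)$ if $j$ has color~$i$, and $(y_j,s_j,t_j)=(3,-2,-2)$ otherwise. This satisfies all edge inequalities, all~$(E_j')$, and $(E_j)$ for the vertices of color~$i$. By Lemma~\ref{lem:ring}, copy~$i$ has a placement with $z(b_1)=0$ in every ring under which all links have positive slack, except for the switches of the vertices of the other color. The two placements agree on each~$\hat b_j$. Together they define $z_1,z_2,z_3$, where we put $z_i(v)=0$ for voters outside copy~$i$.

For large~$K$, the numbers $z+Kq$ preserve all strict comparisons of costs under~$q$ and are increasing along the orders~$<_i$. Every link has the same slack under $z+Kq$ as under~$z$. By~$(*)$, the winner has the smaller cost in every link that is not a switch. By~\eqref{eq:or}, the same is true of the switches. So $z+Kq$ is a sorted valuation.
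\end{proof}

\subsection{From typed profiles to embeddings}

\begin{lemma}\label{lem:transfer}
Fix $d\ge2$ and a polyhedral norm on~$\R^d$. Given a typed profile~$\QQ$, one can construct in polynomial time a profile~$\PP$ with the following properties. If $\QQ$ has a sorted valuation, then $\PP$ has an embedding. If $\PP$ has an embedding, then $\QQ$ has a valuation.
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_F$ be the functionals of the facets. Number them so that facets $1$ and~$2$ meet in a face of dimension $d-2$, and so that $\varphi_3=-\varphi_1$. Then $\varphi_1$ and $\varphi_2$ are linearly independent, and so are $\varphi_1-\varphi_3$ and $\varphi_2-\varphi_3$.

For every~$j$, choose a point $e_j$ in the relative interior of facet~$j$ such that $\varphi_1(e_j),\dots,\varphi_F(e_j)$ are distinct. This is possible because two different functionals cannot agree on a relatively open part of a facet. Write $e_{\{j\}}=e_j$, and let $e_{\{1,2\}}$ be a point in the relative interior of the common face of facets $1$ and~$2$. Each of the points~$e_T$ lies in exactly the facets with indices in~$T$. Hence, for all sufficiently short vectors~$p$,
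\begin{equation}\label{eq:local}
\|e_T+p\|=1+\max_{i\in T}\varphi_i(p).
\end{equation}

\smallskip\noindent\emph{Construction.}
We add to~$\QQ$ alternatives $o_1,\dots,o_F$ and voters $g_1,\dots,g_F$. Every voter of~$\QQ$ ranks $o_F\succ\dots\succ o_1$ first and then continues as in~$\QQ$. To define the order of~$g_j$, assign every alternative~$c$ of~$\QQ$ to the index $i\in T(c)$ that maximizes $\varphi_i(e_j)$. Let block~$i$ consist of~$o_i$, followed by the alternatives assigned to~$i$ in increasing order of~$<_i$. Voter~$g_j$ ranks the blocks by increasing value of $\varphi_i(e_j)$. Block~$j$ comes last, so
\begin{equation}\label{eq:last}
\text{$g_j$ ranks $o_j$ below every other $o_i$ and below every $c$ of $\QQ$ with $j\notin T(c)$.}
\end{equation}
The construction uses only a fixed finite amount of information about the norm.

\smallskip\noindent\emph{Correctness.}
Let $z$ be a sorted valuation. By linear independence, there are vectors $p_c$ and $p_v$ for the alternatives and voters of~$\QQ$ such that $\varphi_i(p_c)=z_i(c)$ for $i\in T(c)$ and $\varphi_i(p_v)-\varphi_3(p_v)=z_i(v)$ for $i=1,2,3$. Choose positive numbers $\gamma,\eta,\delta$ in this order, each sufficiently small, and put
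\[
x(g_j)=-\gamma e_j,\qquad x(o_i)=(1-i\eta)e_i,\qquad x(v)=\delta p_v,\qquad x(c)=e_{T(c)}+\delta p_c .
\]
By~\eqref{eq:local},
\begin{align*}
\|x(o_i)-x(v)\|&=1-i\eta-\delta\varphi_i(p_v),\\
\|x(c)-x(v)\|&=1+\delta\bigl(\kappa_z(v,c)-\varphi_3(p_v)\bigr),\\
\|x(o_i)-x(g_j)\|&=1+\gamma\varphi_i(e_j)-i\eta,\\
\|x(c)-x(g_j)\|&=1+\max_{i\in T(c)}\bigl(\gamma\varphi_i(e_j)+\delta z_i(c)\bigr).
\end{align*}
The first two lines give the required order for~$v$. In the last line, the maximum is attained at the index to which $c$ was assigned. Since $z$ is sorted, the last two lines give the required order for~$g_j$. So $x$ is an embedding.

Conversely, let $x$ be any embedding of~$\PP$. For every~$j$, choose $\psi_j\in\{\varphi_1,\dots,\varphi_F\}$ with $\psi_j(x(o_j)-x(g_j))=\|x(o_j)-x(g_j)\|$. If $g_j$ prefers an alternative~$c$ of~$\PP$ to~$o_j$, then
\[
\psi_j(x(c)-x(g_j))\le\|x(c)-x(g_j)\|<\psi_j(x(o_j)-x(g_j)),
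\]
and therefore $\psi_j(x(c))<\psi_j(x(o_j))$. By~\eqref{eq:last}, $o_j$ is thus the unique maximizer of~$\psi_j$ among $o_1,\dots,o_F$. It follows that $\psi_1,\dots,\psi_F$ are distinct, so they are all the facet functionals.

Now let $v$ be a voter and $c$ an alternative of~$\QQ$. For every $j\notin T(c)$, property~\eqref{eq:last} and $o_j\succ_v c$ give
\[
\psi_j(x(c)-x(v))<\psi_j(x(o_j)-x(v))\le\|x(o_j)-x(v)\|<\|x(c)-x(v)\| .
\]
Some facet functional attains the norm of $x(c)-x(v)$, and hence
\[
\|x(c)-x(v)\|=\max_{i\in T(c)}\psi_i(x(c)-x(v)).
\]
Put $z_i(c)=\psi_i(x(c))$ and $z_i(v)=\psi_i(x(v))-\psi_3(x(v))$. Then $\kappa_z(v,c)=\|x(c)-x(v)\|+\psi_3(x(v))$, so $z$ is a valuation of~$\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Lemmas~\ref{lem:typed} and~\ref{lem:transfer} together reduce \textsc{Hypergraph 2-Coloring} to the recognition problem. For a rational polytope, we can guess for every voter and every alternative a functional that attains their distance. The conditions on~$x$ then form a rational system of weak and strict linear inequalities, which can be solved in polynomial time. So the problem is in~\NP, as Peters~\cite{Pet17} showed for $\ell_1$ and~$\ell_\infty$.
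\end{proof}

\section{Conclusion}\label{sec:conclusion}

The step from single-peaked and single-crossing profiles to $1$-D Euclidean profiles contains all of linear programming. This explains why the known recognition algorithms solve linear programs. It also makes the distance to the domain much harder to compute than the distance to any domain with finitely many obstructions. Together with the theorem of Peters~\cite{Pet17}, our results determine the complexity of recognition for $\ell_1$, $\ell_2$, and $\ell_\infty$ in every fixed dimension.

One direction for further work is the norm~$\ell_p$ with $1<p<\infty$ and $p\ne2$. The proof of Lemma~\ref{lem:transfer} counts facets and does not apply to it.

A second direction concerns small electorates. The profiles in Theorem~\ref{thm:circuit} have many voters. For two voters, \textsc{Euclidean Alternative Deletion} coincides with its single-peaked counterpart and is therefore in~\PT~\cite{CG21,ELP13}. We have not determined its complexity for three voters, or for any larger fixed number.

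A third direction is robustness. Our profiles store their information in comparisons that are nearly ties, and the example after Theorem~\ref{thm:universal} shows that exponential precision can be necessary. It would be interesting to know which of our lower bounds persist if an embedding may get such close comparisons wrong.

\end{document}
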